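\documentclass[preprint,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{rmk*}{Remark}

\newcommand{\uns}{\mathrm{u}}
\newcommand{\sta}{\mathrm{s}}
\newcommand{\dus}{d^{\uns,\sta}}
\newcommand{\hmu}{\hat\mu}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{frontmatter}
\title{An elementary proof of the exponentially small heteroclinic breakdown in the Hopf-zero singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic formula of Baldom\'a, Castej\'on and Seara for the distance between the one-dimensional invariant manifolds in an analytic unfolding of the generic Hopf-zero singularity. The proof consists of one estimate of the vector field and three applications of the variation of constants formula. It needs no inner equation, Borel summation or blow-up, and the Stokes constant is obtained from the Cauchy criterion. Conservative and dissipative unfoldings are treated together, uniformly in the parameters. We also make explicit a normalization of the parameters which the formula requires in the dissipative case.
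\end{abstract}
\end{frontmatter}

\section{Introduction and main result}

A real analytic vector field $X^*$ in $\mathbb{R}^3$ has a Hopf-zero singularity at a critical point if one eigenvalue there is zero and the other two are nonzero and purely imaginary. We consider its generic two-parameter analytic unfoldings $X_{\mu,\nu}$, with $X_{0,0}=X^*$, in the second order normal form used in \cite{BCS13} (see also \cite{GH}):
\begin{equation}\label{system}
\begin{aligned}
\dot x&=x(\nu-\beta_1z)+y(\alpha_0+\alpha_1\nu+\alpha_2\mu+\alpha_3z)+O_3,\\
\dot y&=-x(\alpha_0+\alpha_1\nu+\alpha_2\mu+\alpha_3z)+y(\nu-\beta_1z)+O_3,\\
\dot z&=-\mu+z^2+\gamma_2(x^2+y^2)+\gamma_3\mu^2+\gamma_4\nu^2+\gamma_5\mu\nu+O_3.
\end{aligned}
\end{equation}
Each $O_3$ is an arbitrary real analytic function of order at least three in $(x,y,z,\mu,\nu)$. As in \cite{BCS13}, we assume $\beta_1>0$, and we take $\alpha_0>0$ by reversing $y$ if necessary. Conservative unfoldings have $\nu=0$ and $\beta_1=1$.

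Let $-h_0$, $h_1$ and $h_2$ be the coefficients of $z^3$, $\nu z^2$ and $\nu^3$ in the third equation, and put
\begin{equation}\label{muhat}
\hmu=(1+h_1\nu)\left(\mu-\gamma_4\nu^2-\gamma_5\mu\nu-h_2\nu^3\right).
\end{equation}
We work with small parameters in the region
\begin{equation}\label{region}
\hmu>0,\qquad |\nu|\le(\beta_1+1)\sqrt{\hmu}.
\end{equation}
As we check in Section \ref{sec:setup}, the system then has two critical points $S_\pm$ near the origin. Each has a real eigenvalue $\pm2\sqrt{\hmu}+O(\hmu)$ and two non-real ones with real part $\nu\mp\beta_1\sqrt{\hmu}+O(\hmu)$. Let $W^\uns$ and $W^\sta$ be the analytic invariant curves through $S_+$ and $S_-$ which are tangent to the real eigendirections. Both points are saddle-foci when $|\nu|<\beta_1\sqrt{\hmu}$, up to an error $O(\hmu)$ in this bound. In that case $W^\uns$ is the unstable manifold of $S_+$ and $W^\sta$ is the stable manifold of $S_-$. In the rest of \eqref{region} they are the strong unstable and strong stable manifolds.

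In every truncation of the normal form, $W^\uns$ and $W^\sta$ share a segment of the $z$-axis. This connection has to break before \v{S}il'nikov homoclinic orbits can appear; see \cite{BV84} for smooth unfoldings and \cite{BIS20} for analytic ones. Baldom\'a and Seara \cite{BS06} measured the breakdown for a non-generic class of conservative unfoldings. The generic case is due to Baldom\'a, Castej\'on and Seara \cite{BCS13}, who follow the strategy initiated by Lazutkin \cite{Laz}. They extend the manifolds in complex time by fixed point arguments, solve an inner equation and estimate the difference of two of its solutions (adapting \cite{BS08}), match the two descriptions, and finally study a linear equation for the difference of the manifolds. Their formula contains a Stokes constant, which is shown to be nonzero for concrete unfoldings in \cite{BCGS}.

A second proof was given recently by Kristiansen \cite{Kri26}, and it is the closest to ours. He writes the manifolds as graphs over the complexified central variable. He continues them by blow-up and normal forms, compares them with invariant manifolds of $X^*$ obtained by Borel--Laplace summation, and diagonalizes the equation for the difference by Fenichel theory. For fixed $\nu/\sqrt\mu$ his theorem also gives the direction of the splitting and a smaller remainder. We do not pursue these refinements.

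Our purpose is to prove the formula of \cite{BCS13}, with its remainder, by elementary means.

\begin{mainthm}\label{main}
There is a constant $C^*\ge0$, determined by $X^*$ alone, with the following property. For small $(\mu,\nu)$ satisfying \eqref{region}, the branches of $W^\uns$ and $W^\sta$ directed towards the plane $z=0$ reach it, and the Euclidean distance between their first intersections with this plane is
\begin{equation}\label{formula}
\dus=\hmu^{-\frac{\beta_1}{2}}\,e^{-\frac{\alpha_0\pi}{2\sqrt{\hmu}}}\,
e^{\frac\pi2\left(\alpha_0h_0-\frac{\alpha_1\nu}{\sqrt{\hmu}}+\alpha_3\right)}
\left(C^*+O\left(\frac1{\log(1/\sqrt{\hmu})}\right)\right).
\end{equation}
The remainder is uniform in the region \eqref{region}.
\end{mainthm}

\begin{rmk*}
Theorem 1 of \cite{BCS13} (we refer to the arXiv text) is formula \eqref{formula} with $\mu$ in place of $\hmu$, for $|\nu|<\beta_1\sqrt\mu$. The two formulas are equivalent whenever $\hmu=\mu+O(\mu^2)$. This holds in the conservative case, and more generally for $\nu=O(\mu)$. It holds in the whole region if
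\[
\gamma_4=h_2=0,\qquad \gamma_5=h_1,
\]
as in the normal form of \cite{Kri26}. These conditions cost no generality: they are achieved by taking $\hmu$ as the new parameter $\mu$, which preserves the form \eqref{system}. Without such a normalization the formula written with $\mu$ can fail; see Remark \ref{example}.
\end{rmk*}

\begin{cor*}
When $C^*\neq0$, the connection along the $z$-axis is broken for all small parameters in \eqref{region}.
\end{cor*}

Several ideas in the proof come from earlier work. Continuing graphs over $z$ to a fixed distance from the origin, and then descending the imaginary axis, is the viewpoint of \cite{Kri26}. Continuation along paths on which the linear part only oscillates goes back to Neishtadt \cite{Nei87}. Such paths, and the weight $q$ used below, also appear in Klime\v s's study of confluent singularities \cite{Kli16}. The linear equation for the difference is used in \cite{BCS13}, following Sauzin \cite{Sau01}, and our logarithmic choice of height in Section \ref{sec:formula} corresponds to the one made in \cite{BCS13}.

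The simplification has two sources. First, one estimate (Lemma \ref{tube}) is valid from the critical points up to $|z|$ of order one, so the manifolds are continued in a single step, with no rescaling. Second, we never solve the limit problem $\mu=\nu=0$. We compare two parameter values with each other, and this gives both the existence of $C^*$ and the remainder. Apart from basic analysis and the Weierstrass preparation theorem, we only quote the local existence of $W^\uns$ and $W^\sta$ for fixed parameters.

\section{Sketch of the proof}

In this section we prove the basic estimate, state three theorems, and deduce Theorem \ref{main} from them. The three theorems are proved in full in Sections \ref{sec:graphs}--\ref{sec:split}.

\subsection{Set-up and notation}\label{sec:setup}

We write
\[
\delta=\sqrt{\hmu},\qquad r=r(z)=|z|+\delta .
\]
By \eqref{muhat} and \eqref{region}, $\nu=O(\delta)$ and $\mu=O(\delta^2)$. We first choose a small radius $\rho>0$, and then take $\delta$ small depending on $\rho$. Constants denoted by $K$ or implied by $O(\cdot)$ are independent of the variables, of the parameters and, unless we say otherwise, of $\rho$. In $\mathbb{C}^2$ we use the maximum norm, and we identify scalars with scalar matrices.

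With $\zeta=(x-iy,\,x+iy)$ and $J=\diag(i,-i)$, system \eqref{system} extends to the holomorphic system
\begin{equation}\label{complex}
\begin{aligned}
\dot\zeta&=G(\zeta,z)=\Lambda(z)\zeta+O_3,\qquad \Lambda(z)=\nu-\beta_1z+(\alpha_0+\alpha_1\nu+\alpha_2\mu+\alpha_3z)J,\\
\dot z&=P(\zeta,z)=-\mu+z^2+\gamma_2\zeta_1\zeta_2+\gamma_3\mu^2+\gamma_4\nu^2+\gamma_5\mu\nu+O_3 .
\end{aligned}
\end{equation}
Since $\alpha_0\ne0$, the implicit function theorem solves $G=0$ in the form $\zeta=c(z)$, where $c$ is holomorphic and of order three in $(z,\mu,\nu)$. Thus
\[
c=O(r^3),\qquad c'=O(r^2).
\]
The function $P(c(z),z)=\sum p_jz^j$ is real analytic and differs from $P(0,z)$ by terms of order five in $(z,\mu,\nu)$. Hence
\[
p_0=-\frac{\delta^2}{1+h_1\nu}+O(\delta^4),\qquad p_1=O(\delta^2),\qquad p_2=1+h_1\nu+O(\delta^2),\qquad p_3=-h_0+O(\delta).
\]
The Weierstrass preparation theorem gives
\[
P(c(z),z)=U(z)q(z),\qquad q(z)=z^2+q_1z+q_0,
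\]
where $U$ and $q$ are real analytic in $(z,\mu,\nu)$ and $U$ does not vanish. Comparing the coefficients of $1$ and $z$ shows that $q_0,q_1=O(\delta^2)$. The coefficients of $z^2$ and $z^3$ then give
\begin{equation}\label{U}
U(z)=1+h_1\nu-h_0z+O(r^2).
\end{equation}
Therefore $q_0=p_0/U(0)=-\delta^2(1+h_1\nu)^{-2}+O(\delta^4)$, and $q=(z-z_+)(z-z_-)$ with real roots satisfying
\begin{equation}\label{roots}
z_++z_-=O(\delta^2),\qquad z_+-z_-=\frac{2\delta}{1+h_1\nu}+O(\delta^3).
\end{equation}

The critical points near the origin are $S_\pm=(c(z_\pm),z_\pm)$. The Jacobian matrix at $S_\pm$ is $\diag(\Lambda(z_\pm),2z_\pm)+O(\delta^2)$, and its diagonal entries are at least $\alpha_0/2$ apart. So its eigenvalues are those announced in the introduction, and the real one has an eigenvector $(O(\delta^2),O(\delta^2),1)$.

We recall a classical fact (see for instance \cite{CFL}). \emph{Let $\lambda\neq0$ be a simple eigenvalue of a holomorphic vector field at a critical point, and assume that none of $2\lambda,3\lambda,\dots$ is an eigenvalue. Then exactly one germ of smooth holomorphic invariant curve is tangent to the eigendirection of $\lambda$.} This defines $W^\uns$ and $W^\sta$, which are real by uniqueness. Near $S_\pm$ they are graphs $\zeta=\varphi^{\uns,\sta}(z)$, with
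\begin{equation}\label{germ}
\varphi^{\uns,\sta}(z_\pm)=c(z_\pm),\qquad (\varphi^{\uns,\sta})'(z_\pm)=O(\delta^2).
\end{equation}
Wherever $P\neq0$, invariant graphs are solutions of
\begin{equation}\label{slope}
\frac{d\zeta}{dz}=V(\zeta,z):=\frac{G(\zeta,z)}{P(\zeta,z)}.
\end{equation}

\subsection{The linear approximation}

We compare \eqref{slope} with an explicitly solvable linear equation. Put
\[
\sigma=\frac{\nu}{2\delta},\qquad \Omega=\frac{\alpha_0+\alpha_1\nu}{2\delta},\qquad k=\alpha_3+\alpha_0h_0,\qquad T(z)=\frac{z_+-z}{z-z_-},
\]
and define
\begin{equation}\label{E}
E=\diag(E_1,E_2)=T^{\,\sigma+\Omega J}\,(-q)^{(-\beta_1+kJ)/2},\qquad A=E'E^{-1}.
\end{equation}
The matrix $A$ does not depend on the branches of the powers. Since $T'/T=(z_+-z_-)/q$, formulas \eqref{roots} and \eqref{U} give
\begin{equation}\label{qA}
\begin{aligned}
qA&=(z_+-z_-)(\sigma+\Omega J)+\tfrac12q'\,(-\beta_1+kJ)\\
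&=\nu-\beta_1z+\left(\frac{\alpha_0+\alpha_1\nu}{1+h_1\nu}+kz\right)J+O(\delta^2)=\frac{\Lambda}{U}+O(r^2).
\end{aligned}
\end{equation}
Objects belonging to $X^*$ carry a subscript $*$. For them $r=|z|$ and $q_*=z^2$, and we set
\begin{equation}\label{Estar}
E_*=e^{-\alpha_0J/z}\,z^{-\beta_1+kJ},\qquad A_*=E_*'E_*^{-1}=\frac{-\beta_1z+(\alpha_0+kz)J}{z^2}.
\end{equation}
Again $q_*A_*=\Lambda_*/U_*+O(r^2)$.

\begin{lem}\label{tube}
In the tube $\mathcal T=\{(\zeta,z):\ r\le2\rho,\ q(z)\neq0,\ |\zeta-c(z)|\le|q(z)|\}$ one has
\[
P=q\,(1+O(r)),\qquad V=A\,(\zeta-c)+O(r^2),\qquad D_\zeta V=A+O(r^2/|q|).
\]
The same holds for $X^*$ in the corresponding tube $\mathcal T_*$.
\end{lem}

\begin{proof}
Write $\zeta=c+\psi$ and allow $|\psi|\le2|q|$. Then $\zeta=O(r^2)$, so \eqref{complex} gives $D_\zeta G=\Lambda+O(r^2)$ and $D_\zeta P=O(r^2)$. At $\psi=0$ we have $G=0$ and $P=Uq$. Consequently
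\[
G/q=\Lambda\psi/q+O(r^2),\qquad P/q=U+O(r^2).
\]
The second equality gives the first claim. Dividing, and using \eqref{qA} and $|\psi/q|\le2$, we get $V-A\psi=O(r^2)$. Cauchy's estimate for this function of $\psi$, on polydiscs of radius $|q|$, gives the last claim.
\end{proof}

\subsection{The invariant manifolds over fixed half-discs}

Let $D^\uns=\{z\in\mathbb{C}:|z|\le\rho,\ \re z\ge0\}$ and $D^\sta=-D^\uns$. These sets do not depend on the parameters.

\begin{thm}\label{graphs}
The functions $\varphi^{\uns,\sta}$ extend holomorphically to neighborhoods of $D^{\uns,\sta}$, and on $D^{\uns,\sta}$
\[
|\varphi^{\uns,\sta}-c|\le Kr|q|\le\tfrac12|q|.
\]
In particular, $\varphi^{\uns,\sta}=O(r^3)$.
\end{thm}

The proof is in Section \ref{sec:graphs}. By Lemma \ref{tube}, $\dot z<0$ on the real graphs of $\varphi^\uns$ over $[0,z_+)$ and of $\varphi^\sta$ over $(z_-,0]$. These graphs are therefore the branches in Theorem \ref{main}, up to their first intersections with $z=0$. The difference $\Delta=\varphi^\uns-\varphi^\sta$ is defined on the segment $[-i\rho,i\rho]$, and by the definition of $\zeta$,
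\begin{equation}\label{distance}
|\Delta_1(0)|=|\Delta_2(0)|=\dus .
\end{equation}

\subsection{Dependence on the parameters}

Consider a second vector field, with parameters in \eqref{region}, taken from the same unfolding or from another unfolding of $X^*$ of the form \eqref{system}. We mark its objects with a tilde. The constants and $\rho$ may now depend on both unfoldings.

\begin{thm}\label{compare}
If $\tilde\delta\le\delta$, then $|\varphi^{\uns,\sta}-\tilde\varphi^{\uns,\sta}|\le K\delta$ on $D^{\uns,\sta}$.
\end{thm}

The proof is in Section \ref{sec:compare}.

\subsection{The asymptotic formula}\label{sec:formula}

We normalize the distance, and the difference at height $\tau$, as follows:
\[
C=\delta^{\beta_1}e^{\pi\Omega}\,\dus,\qquad g(\tau)=\tau^{\beta_1}e^{\alpha_0/\tau}\,|\Delta(i\tau)|.
\]

\begin{thm}\label{split}
For $\sqrt\delta\le\tau\le\rho$ one has $g(\tau)=C\,(1+O(\tau))$.
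\end{thm}

The proof is in Section \ref{sec:split}. Notice that $C$ does not depend on $\tau$, while $g(\tau)$ depends very little on the parameters by Theorem \ref{compare}. This forces $C$ to converge.

\begin{proof}[Proof of Theorem \ref{main}]
Here $\rho$ is fixed and constants may depend on it. Theorem \ref{graphs} bounds $g(\rho)$, so Theorem \ref{split} with $\tau=\rho$ shows that $C$ is bounded. Hence $C=g(\tau)+O(\tau)$ for $\sqrt\delta\le\tau\le\rho$.

Take a second vector field with $\tilde\delta\le\delta$, and choose $\tau=2\alpha_0/\log(1/\delta)$. This height is admissible for both vector fields, and $e^{\alpha_0/\tau}=\delta^{-1/2}$. By Theorem \ref{compare},
\[
|C-\tilde C|\le|g(\tau)-\tilde g(\tau)|+K\tau\le K\sqrt\delta+K\tau\le\frac{K}{\log(1/\delta)}.
\]
By the Cauchy criterion, $C$ has a limit $C_0\ge0$ as $(\mu,\nu)\to0$ in \eqref{region}. The same inequality shows that all unfoldings of $X^*$ give the same limit. Letting $\tilde\delta\to0$ we obtain $C=C_0+O(1/\log(1/\delta))$. Since
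\[
\dus=\delta^{-\beta_1}e^{-\frac{\alpha_0\pi}{2\delta}}e^{-\frac{\pi\alpha_1\nu}{2\delta}}\,C,
\]
this is \eqref{formula} with $C^*=e^{-\pi k/2}C_0$. The number $k$ also depends on $X^*$ only.
\end{proof}

\begin{rmk}
By Theorem \ref{compare}, the functions $\varphi^{\uns,\sta}$ converge uniformly on $D^{\uns,\sta}$ to functions $\varphi_*^{\uns,\sta}=O(|z|^3)$, whose graphs are invariant under $X^*$. In the limit, Theorem \ref{split} reads
\[
|\varphi_*^\uns(i\tau)-\varphi_*^\sta(i\tau)|=C^*e^{\pi k/2}\,\tau^{-\beta_1}e^{-\alpha_0/\tau}(1+O(\tau)),\qquad 0<\tau\le\rho,
\]
which exhibits $C^*$ as a Stokes constant. If $C^*=0$, the two functions agree on $[0,i\rho]$, hence on $[-i\rho,i\rho]$ by reality, and by Morera's theorem they form one holomorphic function. So $C^*\ne0$ unless $X^*$ has an analytic invariant curve tangent to the $z$-axis. This recovers the criterion of \cite{Kri26}.
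\end{rmk}

\begin{rmk}\label{example}
To see why $\hmu$ is needed, consider
\[
\dot x=x(\nu-z)+y+z^3,\qquad \dot y=-x+y(\nu-z),\qquad \dot z=-\mu+z^2-\nu^2,
\]
for which $\hmu=\mu+\nu^2$. When $\nu=0$, both manifolds are found by solving $\dot\zeta_1=(i-z)\zeta_1+z^3$ along $z=-\delta\tanh\delta t$. The result is
\[
\dus=\delta^2\left|\int_{-\infty}^{\infty}\frac{\sinh^3s}{\cosh^4s}\,e^{-is/\delta}\,ds\right|=\frac{\pi(1-5\delta^2)}{6\delta\cosh(\pi/(2\delta))},
\]
so $C^*=\pi/3$. On the curve $\nu=\sqrt\mu/2$, Theorem \ref{main} then shows that $\dus$ has exact order $\mu^{-1/2}e^{-\pi/\sqrt{5\mu}}$. This is exponentially larger than $\mu^{-1/2}e^{-\pi/(2\sqrt\mu)}$.
\end{rmk}

\section{Proof of Theorem \ref{graphs}}\label{sec:graphs}

The substitution $(y,z,t,\nu)\mapsto(-y,-z,-t,-\nu)$ preserves the form of \eqref{system} and the values of $\alpha_0$, $\beta_1$ and $\hmu$, and it exchanges the two manifolds. In this section and the next it is therefore enough to treat $\varphi=\varphi^\uns$.

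Fix $z\in D^\uns\setminus\{z_+\}$. Let $\Gamma$ be the path from $z_+$ to $z$ which the M\"obius map $T$ sends onto the segment $[0,T(z)]$. It is an arc of the circle (or line) through $z_-$, $z_+$ and $z$. It stays in the closed right half-plane, because $T$ maps that half-plane onto a disc, which is convex.

The arc $\Gamma$ is seen from $z_-$ under an acute angle, so it is shorter than a semicircle. Hence $|s-z_+|$ increases as $s$ runs along $\Gamma$, and it is at least $2/\pi$ times the arc length from $z_+$ to $s$. In particular $r\le2\rho$ on $\Gamma$. In the right half-plane the three quantities $r(s)$, $|s-z_-|$ and $|s-z_+|+\delta$ are comparable, by \eqref{roots}. So, if $s$ precedes $w$ on $\Gamma$,
\begin{equation}\label{geometry}
r(s)\le Kr(w),\qquad |s-z_-|\le K|w-z_-|,\qquad r(w)\,|w-z_+|\le K|q(w)|.
\end{equation}

\begin{lem}\label{kernel}
Take a continuous branch of $E$ on $\Gamma\setminus\{z_+\}$. If $s$ precedes $w$, then
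\[
|E(w)E(s)^{-1}|\le K\left|\frac{w-z_+}{s-z_+}\right|^{1/2}.
\]
\end{lem}

\begin{proof}
Since $-q(s)=T(s)(s-z_-)^2$, the diagonal entries of $E(w)E(s)^{-1}$ are
\[
\left(\frac{T(w)}{T(s)}\right)^{\sigma-\beta_1/2\pm i(\Omega+k/2)}\left(\frac{w-z_-}{s-z_-}\right)^{-\beta_1\pm ik}.
\]
The second factor is bounded, by \eqref{geometry} and because $w-z_-$ and $s-z_-$ have positive real parts. In the first factor $T(w)/T(s)$ is real and at least $1$, so the large number $\Omega$ does not affect the modulus. Moreover $\sigma-\beta_1/2\le1/2$ by \eqref{region}. The modulus of the first factor is thus at most $|T(w)/T(s)|^{1/2}$, and \eqref{geometry} gives the claim.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{graphs}]
Let $\psi=\varphi-c$. By \eqref{germ}, $\psi(z_+)=0$ and $\psi'(z_+)=O(\delta^2)$, whereas $|q'(z_+)|\ge\delta$. So $|\psi|<|q|$ in a punctured neighborhood of $z_+$. We continue $\varphi$ along $\Gamma$ as a solution of \eqref{slope}. As long as $|\psi|\le|q|$, Lemma \ref{tube} and the bound $c'=O(r^2)$ give
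\[
\psi'=A\psi+f,\qquad |f|\le Kr^2 .
\]
By Lemma \ref{kernel}, $E(w)E(s)^{-1}\psi(s)\to0$ as $s\to z_+$. Variation of constants along $\Gamma$ therefore yields
\[
|\psi(w)|=\left|\int_{z_+}^wE(w)E(s)^{-1}f(s)\,ds\right|
\le Kr(w)^2\int_{z_+}^w\left|\frac{w-z_+}{s-z_+}\right|^{1/2}|ds|
\le Kr(w)^2|w-z_+| .
\]
By \eqref{geometry} the right-hand side is at most $Kr(w)|q(w)|$, which is at most $|q(w)|/2$ if $\rho$ is small. Hence the solution never reaches $|\psi|=|q|$. Since $V$ is holomorphic near every point of $\mathcal T$, the solution continues along the whole of $\Gamma$ and satisfies the stated bound at $z$.

In the coordinate $T$ we have continued a germ along straight segments issuing from the origin. Such continuations define a single holomorphic function on an open star-shaped set, the Mittag-Leffler star of the germ. We have shown that this set contains $T(D^\uns)$.
\end{proof}

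\section{Proof of Theorem \ref{compare}}\label{sec:compare}

Let $\chi=\varphi-\tilde\varphi$. For $|z|\le\sqrt\delta$, Theorem \ref{graphs} already gives $\chi(z)=O(\delta^{3/2})$.

For $s\in D^\uns$ with $|s|\ge\sqrt\delta$, it gives $\varphi(s),\tilde\varphi(s)=O(|s|^3)$. Over these points both graphs therefore lie in the tube $\mathcal T_*$ of $X^*$. In that part of $\mathcal T_*$ we have $\zeta=O(|s|^2)$ and $\delta^2\le\delta|s|^2$, so \eqref{complex} and Lemma \ref{tube} show that
\[
G-G_*=O(\delta|s|^2),\qquad P-P_*=O(\delta|s|^2),\qquad G_*=O(|s|^2),\qquad |P_*|\ge|s|^2/2 .
\]
Hence $V-V_*=O(\delta)$, and likewise $\tilde V-V_*=O(\delta)$. The fibers of $\mathcal T_*$ are convex, and $D_\zeta V_*=A_*+O(1)$ on them by Lemma \ref{tube}. It follows that
\begin{equation}\label{chi}
\chi'=A_*\chi+f,\qquad |f|\le K(|\chi|+\delta),\qquad\text{for }s\in D^\uns,\ |s|\ge\sqrt\delta .
\end{equation}

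Let $z\in D^\uns$ with $|z|>\sqrt\delta$, and consider the curve $1/s=1/z+\theta$, $\theta\ge0$. Since $\re(1/z)\ge0$, it lies in $D^\uns$, and its length is at most $\int_0^\infty(|z|^{-2}+\theta^2)^{-1}d\theta=\pi|z|/2$. We follow it from the point $s_0$ with $|s_0|=\sqrt\delta$ to $z$. Along the way $\im(1/s)$ is constant, $|s|$ increases and $|\arg s|\le\pi/2$. By \eqref{Estar}, $|E_*(w)E_*(s)^{-1}|\le e^{\pi|k|}$ whenever $s$ precedes $w$. Variation of constants in \eqref{chi} gives
\[
|\chi(w)|\le K\delta^{3/2}+K\int_{s_0}^w\left(|\chi(s)|+\delta\right)|ds|,
\]
and Gronwall's inequality gives $|\chi(z)|\le K\delta$. \qed

\section{Proof of Theorem \ref{split}}\label{sec:split}

We work on the segment $z=i\tau$, $0\le\tau\le\rho$. By \eqref{roots},
\begin{equation}\label{qaxis}
-q(i\tau)=(\tau^2+\delta^2)(1+O(\delta)).
\end{equation}
Also $T(0)=1+O(\delta)$ is positive, and $\im T(i\tau)<0$ for $\tau>0$. We can thus use principal branches in \eqref{E}. Put $e_j(\tau)=E_j(i\tau)/E_j(0)$ for $j=1,2$.

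\begin{lem}\label{transport}
For $0\le\tau\le\rho$ one has $|\Delta(i\tau)|=\dus\,|e_1(\tau)|\,(1+O(\tau))$.
\end{lem}

\begin{proof}
Over the segment both graphs lie in $\mathcal T$, whose fibers are convex. Hence
\[
\Delta'=(A+B)\Delta,\qquad B=\int_0^1D_\zeta V(\varphi^\sta+\theta\Delta,z)\,d\theta-A .
\]
By Lemma \ref{tube} and \eqref{qaxis}, $|B|\le K$. Let $m=e_2/e_1$. From \eqref{qA} and \eqref{qaxis},
\[
\frac1m\frac{dm}{d\tau}=i(A_{22}-A_{11})=-\frac{2\alpha_0+O(r)}{\tau^2+\delta^2}.
\]
This has negative real part, so $|m|$ decreases from $m(0)=1$. For $v(\tau)=\Delta(i\tau)/e_1(\tau)$, variation of constants reads
\begin{align*}
v_1(\tau)&=\Delta_1(0)+i\int_0^\tau\big(B(i\theta)v(\theta)\big)_1\,d\theta,\\
v_2(\tau)&=m(\tau)\Delta_2(0)+i\int_0^\tau\frac{m(\tau)}{m(\theta)}\big(B(i\theta)v(\theta)\big)_2\,d\theta .
\end{align*}
By \eqref{distance}, $|v(\tau)|\le\dus+K\int_0^\tau|v|\,d\theta$, so $|v(\tau)|\le\dus e^{K\tau}$ by Gronwall's inequality. Inserting this bound in the first equation gives $|v(\tau)|\ge|v_1(\tau)|\ge\dus(2-e^{K\tau})$. The two bounds prove the lemma.
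\end{proof}

\begin{proof}[End of the proof of Theorem \ref{split}]
It remains to evaluate $|e_1(\tau)|$ when $\delta\le\tau^2$. In this range \eqref{qaxis} gives $-q(i\tau)=\tau^2(1+O(\delta))$. Expanding the logarithms and using \eqref{roots},
\begin{align*}
\log T(i\tau)&=-i\pi+\log\left(1-\frac{z_+}{i\tau}\right)-\log\left(1-\frac{z_-}{i\tau}\right)\\
&=-i\pi+\frac{i(z_+-z_-)}{\tau}+O\left(\frac{\delta^3}{\tau^3}\right)=-i\pi+\frac{2i\delta}{\tau}+O(\delta\tau).
\end{align*}
Since $\sigma$ is real and bounded and $2\delta\Omega=\alpha_0+O(\delta)$, we get
\[
\re\big[(\sigma+i\Omega)\log T(i\tau)\big]=\pi\Omega-\frac{\alpha_0}{\tau}+O(\tau).
\]
Finally, $|E_1(0)|=\delta^{-\beta_1}(1+O(\delta))$. By \eqref{E}, therefore,
\[
|e_1(\tau)|=\delta^{\beta_1}e^{\pi\Omega}\,\tau^{-\beta_1}e^{-\alpha_0/\tau}\,(1+O(\tau)).
\]
Together with Lemma \ref{transport}, this is $g(\tau)=C(1+O(\tau))$.
\end{proof}

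\end{document}
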